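\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{A short proof of the grow-up rates for\\ inhomogeneous semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumagai and Oka determined the grow-up rates for $\partial_tu-\Delta u=\lambda e^u-f(|x|)$ in the unit ball of $\R^N$, $N\ge 11$, at the extremal value of $\lambda$. The growth is linear in time when $f$ lies below a threshold. It is logarithmic at the threshold, with an additional log-log term when $N=11$.

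We give a short and self-contained proof of their theorem. A convexity argument bounds the time derivative of the solution, so that its profile at each fixed time can be read off from two ordinary differential inequalities. Testing the equation with the first eigenfunction then gives all three rates.
\end{abstract}

\section{Introduction}
Let $B_1$ be the unit ball of $\R^N$ and write $r=|x|$. This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\Delta u=\lambda e^u-f(r)&\text{in }B_1\times(0,T),\\
u=0&\text{on }\partial B_1\times(0,T),\\
u(\cdot,0)=u_0&\text{in }B_1,
\end{cases}
\end{equation}
with $\lambda>0$ and $f\in\mathrm{Lip}[0,1]$, whose steady states solve
\begin{equation}\label{E}
-\Delta v=\lambda e^v-f(r)\quad\text{in }B_1,\qquad v=0\quad\text{on }\partial B_1.
\end{equation}
Let $\lambda^*$ be the supremum of those $\lambda$ for which \eqref{E} has a radial classical solution. For $\lambda<\lambda^*$ the minimal solution $v_\lambda$ is radial, and $v^*:=\lim_{\lambda\uparrow\lambda^*}v_\lambda$ is called the extremal solution. The question is how fast $\norm{u}_{L^\infty}$ diverges when $\lambda=\lambda^*$, $v^*$ is unbounded, and $u$ starts below $v^*$.

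For $N\ge11$ we put
\[
a:=2N-4,\qquad \gamma:=\frac12\left(N-2-\sqrt{(N-2)(N-10)}\right),
\]
and we let $H>0$ be the first Dirichlet eigenvalue of $-\Delta-ar^{-2}$ in $B_1$.

\subsection{Classical case ($\boldsymbol{f=0}$)}
For $N\ge10$ the extremal pair is $(\lambda^*,v^*)=(a,-2\log r)$; see Joseph and Lundgren \cite{JL} and Brezis and V\'azquez \cite{BV}. Solutions starting below $v^*$ are global and converge to it \cite{PV,BCMR}. For $N\ge 11$, Dold, Galaktionov, Lacey and V\'azquez \cite{DGLV} proved that $\norm{u}_{L^\infty}=2H\gamma^{-1}t+O(1)$ by matching an inner and an outer expansion. The rate for $N=10$ was found formally by Galaktionov and King \cite{GK}, and Kumagai \cite{K} recently proved it, allowing also $f\not\equiv0$. We do not treat that dimension.

\subsection{Inhomogeneous problem}
Kumagai and Oka \cite{KO} discovered that
\begin{equation}\label{fH}
f_H(r):=H\left(1+\frac{a}{a+Hr^2}+\frac{4a}{(a+Hr^2)^2}\right)
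\end{equation}
is a threshold: grow-up occurs for $f\le f_H$, and it disappears for $f\ge f_H$, $f\not\equiv f_H$. Their main quantitative result \cite[Theorem 1.7]{KO} is the following theorem, which we reprove.

\begin{thm}\label{main}
Let $N\ge11$, $\lambda=\lambda^*$, $f\in\mathrm{Lip}[0,1]$ and $0\le f\le f_H$. Suppose that
\begin{equation}\label{data}
u_0\in C^0(\overline{B_1}),\qquad u_0=0\ \text{ on }\partial B_1,\qquad u_0\le v^*\ \text{ in }B_1.
\end{equation}
Then the solution $u$ of \eqref{P} is global, and as $t\to\infty$,
\begin{enumerate}
\item[(i)] $\norm{u}_{L^\infty}=\frac{2\mu_1}{\gamma}t+O(1)$ if $f\not\equiv f_H$;
\item[(ii)] $\norm{u}_{L^\infty}=\frac2\gamma\log t+O(1)$ if $f\equiv f_H$ and $N\ge12$;
\item[(iii)] $\norm{u}_{L^\infty}=\frac2\gamma(\log t+\log\log t)+O(1)$ if $f\equiv f_H$ and $N=11$.
\end{enumerate}
Here $\mu_1$ is the first Dirichlet eigenvalue of $\cL:=-\Delta-\lambda^*e^{v^*}$, and $\mu_1>0$ in case (i).
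\end{thm}

\begin{remark}
Let $\phi_0$ solve $\Delta\phi_0=f$ in $B_1$ with $\phi_0=0$ on $\partial B_1$. In \cite{KO} the continuous datum is required to satisfy $\phi_0\le u_0\le v^*$, which implies \eqref{data}. The operator $\cL$ is written there in terms of the radial singular solution $(\lambda_*,V_*)$ of \eqref{E}. It is the same operator, by Proposition \ref{extremal} below.
\end{remark}

\subsection{Mechanism of the proof}
The proof in \cite{KO} follows the matching scheme of \cite{DGLV}. The inner region is controlled by intersection comparison. At the threshold, the outer region is controlled by four super- and sub-solutions, two for $N\ge12$ and two for $N=11$, each with a correction term defined by an auxiliary elliptic problem. We replace all of this by three steps.
\begin{enumerate}
\item[(a)] A convex combination of $e^{-u}$ and $e^{-v^*}$ gives a supersolution. It follows that all solutions stay at bounded distance from the solution $U$ starting at $\phi_0$, and that $\Phi:=v^*-U$ satisfies $0\le\partial_tU\le M(1-e^{-\Phi})$.
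\item[(b)] By (a), each time slice of $\Phi$ satisfies two ordinary differential inequalities. They show that $\Phi$ is comparable to $(\delta/r)^\gamma$ from the scale $\delta\simeq e^{-U(0,t)/2}$ up to a fixed radius.
\item[(c)] We insert this profile into the exact equation for the first Fourier coefficient of $\Phi$, and integrate.
\end{enumerate}

Step (c) is Kaplan's eigenfunction method \cite{Kap}. The computation it leads to appears as a formal argument in \cite[Subsection 4.1]{KO}, and the role of (a) and (b) is to make that argument rigorous as it stands. The explicit singular solution for $f_H$ and the shift $v\mapsto v+\log\lambda$ are also taken from \cite{KO}. The supersolution in (a) is a two-function version of the concave transformation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. Estimating $\partial_tu$ by the maximum principle is familiar from Friedman and McLeod \cite{FM}, and separating radial solutions by Sturm comparison is classical; see for example \cite{Wang}.

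No result of \cite{KO} or \cite{DGLV} is used. We rely only on Hardy's inequality, elementary properties of Bessel functions, the maximum principle, and the standard local theory of \eqref{P} recalled in Section \ref{sec-par}.

Section \ref{sec-ell} contains the stationary theory and step (b). Steps (a) and (c) are carried out in Sections \ref{sec-par} and \ref{sec-rate}, respectively.

\section{Singular solution of the elliptic equation}\label{sec-ell}
From now on $N\ge11$, $f\in\mathrm{Lip}[0,1]$ and $0\le f\le f_H$. The number $\gamma$ is the smaller root of $x^2-(N-2)x+a$, and this polynomial takes the value $11-N$ at $x=3$. Hence $0<\gamma\le3$, and
\begin{equation}\label{gam}
N-2-3\gamma=0\quad\text{if }N=11,\qquad N-2-3\gamma>0\quad\text{if }N\ge12.
\end{equation}
We set
\[
G(s):=1-e^{-s},\qquad F(s):=s-G(s),\qquad q_h(r):=ar^{-2}+h\quad(h\ge0).
\]
On $[0,\infty)$ the functions $F$ and $G$ are increasing, and
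\[
0\le G(s)\le\min\{1,s\},\qquad 0\le F(s)\le\min\{s,s^2\}.
\]
On bounded subsets of $[0,\infty)$, $F(s)$ is comparable to $s^2$.

For $h\ge0$ let $\chi_h$ be the following radial solution of $\Delta\chi_h+q_h\chi_h=0$:
\[
\chi_0:=r^{-\gamma},\qquad \chi_h:=r^{-\frac{N-2}{2}}J_\nu(\sqrt h\,r)\quad(h>0),\qquad \nu:=\tfrac{N-2}{2}-\gamma>0 .
\]
Then $r^\gamma\chi_h$ is smooth, and positive at $r=0$. If $j$ is the first positive zero of the Bessel function $J_\nu$, then $\chi_{j^2}\in H^1_0(B_1)$ is a positive eigenfunction of $-\Delta-ar^{-2}$. Thus $H=j^2$, and the first zero of $\chi_h$ is $\sqrt{H/h}$ for $h>0$.

If $\eta$ is radial, of class $C^2$ for $r>0$, and $|\eta|+r|\eta'|=O(r^{-1})$ as $r\to0$, then
\begin{equation}\label{wr}
r^{N-1}(\chi_h\eta'-\chi_h'\eta)=\int_0^rs^{N-1}\chi_h\,(\Delta\eta+q_h\eta)\,ds .
\end{equation}
Indeed, the two sides have the same derivative, and the left side is $O(r^{N-3-\gamma})$ as $r\to0$. Where $\chi_h\neq0$, the left side equals $r^{N-1}\chi_h^2(\eta/\chi_h)'$.

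\subsection{Construction of the singular solution}
\begin{prop}\label{sing}
There is a radial solution $W\in C^2(0,1]$ of $\Delta W+e^W=f$ such that $W'=O(r^{-1})$ and $q:=e^W$ satisfies
\[
q_0\le q\le q_H\quad\text{in }(0,1].
\]
Moreover, $q\equiv q_H$ if and only if $f\equiv f_H$.
\end{prop}

\begin{proof}
Differentiation gives $\Delta\log q_0+q_0=0$ and $\Delta\log q_H+q_H=f_H$. Hence $W=\log q_H-\eta$ is a solution exactly when
\begin{equation}\label{eta}
\Delta\eta+q_H\eta=f_H-f+q_HF(\eta),
\end{equation}
and $\bar\eta:=\log(q_H/q_0)=\log(1+Hr^2/a)$ solves \eqref{eta} with $f=0$. For bounded $g$ and $0<r<1$ define
\[
\cT g(r):=\chi_H(r)\int_0^r\frac{1}{s^{N-1}\chi_H(s)^2}\int_0^s\tau^{N-1}\chi_H(\tau)g(\tau)\,d\tau\,ds .
\]
The operator $\cT$ preserves order, $(\cT g)'=O(r)$ as $r\to0$, and $(\Delta+q_H)\cT g=g$ if $g$ is continuous. By \eqref{wr} we have $\bar\eta=\cT[f_H+q_HF(\bar\eta)]$, and the function in brackets is bounded.

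Let $\eta_0:=0$ and $\eta_{k+1}:=\cT[f_H-f+q_HF(\eta_k)]$. Since $0\le f\le f_H$, induction gives $0\le\eta_k\le\eta_{k+1}\le\bar\eta$. By monotone convergence, the limit $\eta$ satisfies $\eta=\cT[f_H-f+q_HF(\eta)]$. So $\eta$ is continuous, solves \eqref{eta} in $(0,1)$, and $\eta'=O(r)$ near $0$. As $\Delta\eta$ is bounded near $r=1$, $\eta$ extends to a $C^2$ solution on $(0,1]$. The bounds on $q$ are the bounds $0\le\eta\le\bar\eta$.

If $f\equiv f_H$, then every $\eta_k$ vanishes. Conversely, if $\eta\equiv0$, then \eqref{eta} gives $f\equiv f_H$.
\end{proof}

Thus $\lambda_*:=q(1)$ and $V_*:=W-\log\lambda_*\in H^1_0(B_1)$ form a radial singular solution of \eqref{E}, with $\lambda_*e^{V_*}=q$.

\subsection{Profile of approximate solutions}
The next lemma will be applied both to steady states and to time slices of a solution of \eqref{P}.

\begin{lem}\label{profile}
Let $M\ge0$ and let $w\in C^2(\overline{B_1})$ be radial. Suppose that $\Phi:=W-w\ge0$ and
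\begin{equation}\label{approx}
0\le\Delta w+e^w-f\le MG(\Phi).
\end{equation}
Define $\rho>0$ by $\rho^2=ae^{-w(0)}$, and let $R:=\frac12\sqrt{H/(H+M)}$. There are constants $C,c,\ep_0>0$, depending only on $N$ and $M$, such that
\begin{enumerate}
\item[(i)] $w\le w(0)+C$ and $\Phi\le\log(1+\rho^2r^{-2})$ for $0<r\le1$;
\item[(ii)] $\Phi\le C(\rho/r)^\gamma$ for $0<r\le1$;
\item[(iii)] $\Phi\ge c(\delta/r)^\gamma$ for $\delta\le r\le R$, whenever $0<\delta\le\ep_0\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $-\Delta\Phi=qG(\Phi)+(\Delta w+e^w-f)$. Therefore
\begin{equation}\label{two}
q_0G(\Phi)\le-\Delta\Phi\le q_{H+M}\Phi .
\end{equation}
Also $\Phi'=O(r^{-1})$, so \eqref{wr} applies to $\Phi$.

(i) The first bound follows by integrating $\Delta w\le M+\norm{f_H}_{L^\infty}$. For the second, integrate the left inequality in \eqref{two}. This shows first that $\Phi'\le0$, and then that
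\[
-r^{N-1}\Phi'(r)\ge a\int_0^rs^{N-3}G(\Phi(s))\,ds\ge2r^{N-2}G(\Phi(r)).
\]
Equivalently, $r^2(e^\Phi-1)$ is nonincreasing. Its limit at $r=0$ is $\lim r^2qe^{-w}=\rho^2$, which gives the bound.

(ii) By (i), $\Phi\le(\rho/r)^2$. If $\rho/r\ge1$, then also $\Phi\le\log(1+\rho^2r^{-2})\le C(\rho/r)^\gamma$, so it remains to consider $\rho<r\le1$. By \eqref{two},
\[
\Delta\Phi+q_0\Phi\le q_0F(\Phi)\le q_0\Phi^2\le a\rho^4r^{-6}\quad\text{in }(0,1].
\]
Since $N-6-\gamma>0$, formula \eqref{wr} with $h=0$ yields $(r^\gamma\Phi)'\le C\rho^4r^{\gamma-5}$. Integrating from $\rho$ to $r$ and using $\gamma<4$, we obtain
\[
r^\gamma\Phi(r)\le\rho^\gamma\Phi(\rho)+C\rho^\gamma\le C\rho^\gamma .
\]

(iii) The first bound in (i) gives $e^\Phi=qe^{-w}\ge e^{-C}\rho^2r^{-2}$. Hence $\Phi(\delta)\ge1$ if $\delta\le\min\{\ep_0\rho,R\}$ and $\ep_0$ is small. By \eqref{wr} and the right inequality in \eqref{two}, $\Phi/\chi_{H+M}$ is nondecreasing on $(0,2R)$. Since $\chi_{H+M}$ is comparable to $r^{-\gamma}$ on $(0,R]$, we get
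\[
\Phi(r)\ge\frac{\chi_{H+M}(r)}{\chi_{H+M}(\delta)}\ge c(\delta/r)^\gamma\quad\text{for }\delta\le r\le R.\qedhere
\]
\end{proof}

\subsection{Extremal solution and first eigenvalue}
\begin{prop}\label{extremal}
We have $(\lambda^*,v^*)=(\lambda_*,V_*)$. In particular, $\cL=-\Delta-q$.
\end{prop}

\begin{proof}
For $\beta\in\R$ let $w_\beta$ be the regular radial solution of $\Delta w+e^w=f$ with $w(0)=\beta$. It exists on $[0,1]$, because $w_\beta\le\beta+\norm{f}_{L^\infty}$ keeps $\Delta w_\beta$ bounded. The radial classical solutions of \eqref{E} are exactly the pairs
\[
\lambda=\lambda(\beta):=e^{w_\beta(1)},\qquad v=w_\beta-w_\beta(1).
\]
The function $\lambda(\beta)$ is continuous and tends to $0$ as $\beta\to-\infty$.

The difference $\Phi:=W-w_\beta$ is positive near $r=0$, and wherever it is positive,
\[
\Delta\Phi+q_H\Phi=(q_H-q)\Phi+qF(\Phi)>0 .
\]
At a first zero $r_1\in(0,1]$ of $\Phi$, formula \eqref{wr} would give $\chi_H(r_1)\Phi'(r_1)>0$. This is impossible, since $\chi_H(r_1)\ge0$ and $\Phi'(r_1)\le0$. So $\Phi>0$, and Lemma \ref{profile}\,(i) with $M=0$ gives
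\begin{equation}\label{sep}
0<W-w_\beta\le\log(1+ae^{-\beta}r^{-2})\quad\text{in }(0,1].
\end{equation}
At $r=1$ this shows that $\lambda(\beta)<\lambda_*$ and that $\lambda(\beta)\to\lambda_*$ as $\beta\to\infty$. Hence $\lambda^*=\lambda_*$, and $\lambda(\beta)\to\lambda^*$ is possible only if $\beta\to\infty$. By \eqref{sep}, $v_\lambda\to V_*$ as $\lambda\uparrow\lambda^*$.
\end{proof}

\begin{lem}\label{eigen}
The operator $\cL$ has a first eigenfunction $\phi_1\in H^1_0(B_1)$ which is positive in $B_1\setminus\{0\}$. If $f\not\equiv f_H$, then $\mu_1>0$. If $f\equiv f_H$, then $\mu_1=0$ and we may take $\phi_1=\chi_H$.
\end{lem}

\begin{proof}
Let $Q(\xi):=\int_{B_1}(|\nabla\xi|^2-q\xi^2)\,dx$. Since $a<(N-2)^2/4$, Hardy's inequality shows that $Q(\xi)+H\norm{\xi}_{L^2}^2$ is the square of an equivalent norm on $H^1_0(B_1)$. By Rellich's theorem, $\mu_1=\inf Q(\xi)/\norm{\xi}_{L^2}^2$ is attained at some $\phi_1\ge0$. The strong maximum principle gives $\phi_1>0$ in $B_1\setminus\{0\}$. By the definition of $H$,
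\[
\mu_1\norm{\phi_1}_{L^2}^2=Q(\phi_1)\ge\int_{B_1}(q_H-q)\phi_1^2\,dx .
\]
The right side is positive if $f\not\equiv f_H$, by Proposition \ref{sing}. If $f\equiv f_H$, then $\cL=-\Delta-ar^{-2}-H$, and the claim follows from the properties of $\chi_H$.
\end{proof}

\section{Parabolic problem}\label{sec-par}
From now on $\lambda=\lambda^*=\lambda_*$, and a \emph{solution} is the maximal classical solution of \eqref{P} for some datum satisfying \eqref{data}. We recall the standard local theory (see \cite{QS}). A solution is continuous on $\overline{B_1}\times[0,T)$ and of class $C^{2,1}$ on $\overline{B_1}\times(0,T)$, and it is unbounded if $T<\infty$. Its derivative $\partial_tu$ solves the linearized equation with zero boundary values, so $\nabla\partial_tu$ is continuous on $\overline{B_1}\times(0,T)$.

The function $V_*-\phi_0$ is superharmonic in $B_1\setminus\{0\}$, vanishes on $\partial B_1$, and tends to $\infty$ at the origin. Hence $\phi_0\le V_*$, and $\phi_0$ satisfies \eqref{data}. Let $U$ be the solution with datum $\phi_0$, which is radial by uniqueness.

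\begin{prop}\label{par}
\leavevmode
\begin{enumerate}
\item[(i)] $U$ is global, $\phi_0\le U\le V_*$, and there are $M,t_0>0$ such that
\begin{equation}\label{ut}
0\le\partial_tU\le MG(V_*-U)\quad\text{for }t\ge t_0 .
\end{equation}
\item[(ii)] Every solution $u$ is global, and $u-U$ is bounded on $B_1\times(0,\infty)$.
\end{enumerate}
\end{prop}

Both assertions come from one comparison lemma. For a solution $u$ we write
\[
Y[u]:=e^{-u}-e^{-V_*}=e^{-u}G(V_*-u),
\]
which is continuous on $\overline{B_1}$, with the value $e^{-u}$ at the origin.

\begin{lem}\label{convex}
Let $u_1,u_2$ be solutions and let $0\le\theta\le1$. If $Y[u_2]\ge\theta Y[u_1]$ at some time $t_0\ge0$, then this inequality persists as long as both solutions exist.
\end{lem}

\begin{proof}
The function $\Lambda(y,z):=-\log(\theta e^{-y}+(1-\theta)e^{-z})$ is concave, and
\[
\Lambda_y+\Lambda_z=1,\qquad \Lambda_ye^y+\Lambda_ze^z=e^\Lambda .
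\]
Hence, in $B_1\setminus\{0\}$, the function $\bar u:=\Lambda(u_1,V_*)$ satisfies
\[
\partial_t\bar u-\Delta\bar u\ge\Lambda_y(\lambda e^{u_1}-f)+\Lambda_z(\lambda e^{V_*}-f)=\lambda e^{\bar u}-f .
\]
The inequality $Y[u_2]\ge\theta Y[u_1]$ is equivalent to $d:=u_2-\bar u\le0$.

Fix a compact time interval $[t_0,t_1]$ on which both solutions exist. There $d$ is bounded above and vanishes on $\partial B_1$. For $L$ large, $\partial_td-\Delta d<Ld$ wherever $d>0$. For $\ep>0$, the function $e^{-Lt}d-\ep r^{2-N}$ tends to $-\infty$ at the origin and is negative at $t=t_0$ and on $\partial B_1$. Since $r^{2-N}$ is harmonic, it cannot attain a positive maximum. Letting $\ep\to0$ gives $d\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{par}]
Let $u$ be a solution. Lemma \ref{convex} with $\theta=0$ gives $u\le V_*$. So $V_*-u$ is a nonnegative supersolution of the heat equation in $B_1\setminus\{0\}$, and it is positive near the origin. By the strong maximum principle and Hopf's lemma, for each compact $J\subset(0,T)$ there is $C_J>0$ such that
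\begin{equation}\label{hopf}
C_J^{-1}(1-r)\le Y[u]\le C_J(1-r)\quad\text{in }B_1\times J .
\end{equation}

(i) Since $\phi_0$ is a stationary subsolution, $U\ge\phi_0$. Comparing $U$ with its time translates then gives $\partial_tU\ge0$. Write $Y:=Y[U]$ and fix $t_0$ with $0<2t_0<T$. For $t_0\le t\le2t_0$, the derivative $\partial_tY=-e^{-U}\partial_tU$ vanishes on $\partial B_1$ and has bounded gradient. By \eqref{hopf}, $|\partial_tY|\le MY$ on this interval for some $M$. Thus
\[
Y(\cdot,t+\tau)\ge e^{-M\tau}Y(\cdot,t)\qquad(0<\tau\le t_0)
\]
holds at $t=t_0$. By Lemma \ref{convex}, applied to $U$ and $U(\cdot,\cdot+\tau)$, it holds for $t_0\le t<T-\tau$. Letting $\tau\to0$, we obtain $\partial_tY\ge-MY$, which is the upper bound in \eqref{ut}. In particular $\partial_tU\le M$ on $[t_0,T)$, so $T=\infty$.

(ii) Fix a positive time at which $u$ exists. By \eqref{hopf}, there is $\theta\in(0,1]$ such that $Y[u]\ge\theta Y[U]$ and $Y[U]\ge\theta Y[u]$ at that time. By Lemma \ref{convex}, both inequalities persist. They imply $e^{-u}\ge\theta e^{-U}$ and $e^{-U}\ge\theta e^{-u}$, that is, $|u-U|\le\log(1/\theta)$. Hence $u$ is global and $u-U$ is bounded.
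\end{proof}

\section{Grow-up rate}\label{sec-rate}
By Proposition \ref{par}\,(ii), it suffices to prove Theorem \ref{main} for $U$. Let $\Phi:=V_*-U$ and $t\ge t_0$. The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $r$ and $t$.

\subsection{Reduction to a scalar equation}
By \eqref{ut}, the function $w:=U(\cdot,t)+\log\lambda_*$ satisfies \eqref{approx}, since $\Delta w+e^w-f=\partial_tU$. The corresponding scale $\rho(t)=(a/\lambda_*)^{1/2}e^{-U(0,t)/2}$ is bounded, because $U\ge\phi_0$. We can therefore fix $\ep\in(0,\ep_0]$ so that $\delta(t):=\ep\rho(t)\le R/2$ for all $t$. Lemma \ref{profile} and the bound $U\ge\phi_0$ give
\begin{gather}
\norm{U}_{L^\infty}=-2\log\delta+O(1),\label{norm}\\
\Phi\lesssim(\delta/r)^\gamma\quad\text{for }0<r\le1,\qquad
\Phi\simeq(\delta/r)^\gamma\quad\text{for }\delta\le r\le R.\label{shape}
\end{gather}
Define
\[
A(t):=\int_{B_1}\Phi\phi_1\,dx,\qquad I(t):=\int_{B_1}qF(\Phi)\phi_1\,dx\ge0 .
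\]
Since $r^{-\gamma}\in L^2(B_1)$ and $\phi_1>0$ for $R/2\le r\le R$, \eqref{shape} shows that $A\simeq\delta^\gamma$. Together with \eqref{norm}, this gives
\begin{equation}\label{normA}
\norm{U}_{L^\infty}=-\frac2\gamma\log A+O(1).
\end{equation}

We have $\Phi(\cdot,t)\in H^1_0(B_1)$ and $-\Delta\Phi=qG(\Phi)+\partial_tU\in L^2(B_1)$. This equation holds weakly across the origin, as $|\nabla\Phi|=O(r^{-1})$ at each time. Testing it with $\phi_1$, we obtain
\begin{equation}\label{ode}
A'+\mu_1A=-I .
\end{equation}

\subsection{Proof of Theorem \ref{main} ($\boldsymbol{f\not\equiv f_H}$)}
Here $\mu_1>0$ by Lemma \ref{eigen}, and \eqref{ode} gives $A\lesssim e^{-\mu_1t}$. From $F(s)\le\min\{s,s^2\}\le s^{10/9}$, \eqref{shape} and $\gamma\le3$ we get
\[
I\lesssim\delta^{10\gamma/9}\int_{B_1}r^{-16/3}\phi_1\,dx\lesssim A^{10/9},
\]
because $r^{-16/3}\in L^2(B_1)$ for $N\ge11$. Therefore
\[
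(\log A+\mu_1t)'=-I/A=O(e^{-\mu_1t/9})
\]
is integrable. So $\log A=-\mu_1t+O(1)$, and \eqref{normA} proves (i).\qed

\subsection{Proof of Theorem \ref{main} ($\boldsymbol{f\equiv f_H}$)}
Here $\mu_1=0$ and $\phi_1=\chi_H$. Thus $q\phi_1\lesssim r^{-2-\gamma}$ on $(0,1]$, and $q\phi_1\simeq r^{-2-\gamma}$ on $(0,R]$. We split $I$ into three parts and use \eqref{shape} in each.

On $\{\delta\le r\le R\}$ the function $\Phi$ is bounded, so $F(\Phi)\simeq(\delta/r)^{2\gamma}$. This region contributes an amount comparable to
\[
\delta^{2\gamma}\int_\delta^Rr^{N-3-3\gamma}\,dr,
\]
which is $\gtrsim\delta^{2\gamma}$ since $\delta\le R/2$. On $\{r<\delta\}$ we use $F(\Phi)\le\Phi$ and \eqref{gam} to bound the contribution by a multiple of
\[
\delta^\gamma\int_0^\delta r^{N-3-2\gamma}\,dr\lesssim\delta^{N-2-\gamma}\le\delta^{2\gamma}.
\]
On $\{r>R\}$ we have $F(\Phi)\le\Phi^2\lesssim\delta^{2\gamma}$. Hence the first region determines the size of $I$.

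Set $Z:=1/A\simeq\delta^{-\gamma}$. By \eqref{ode} and \eqref{gam},
\[
Z'=\frac{I}{A^2}\simeq\int_\delta^Rr^{N-3-3\gamma}\,dr\simeq
\begin{cases}
1&\text{if }N\ge12,\\
\log(R/\delta)&\text{if }N=11.
\end{cases}
\]
If $N\ge12$, then $Z\simeq t$, and \eqref{normA} proves (ii).

If $N=11$, then $Z'\gtrsim1$, so $Z\to\infty$. For large $t$ we therefore have $Z'\simeq\log Z$, and so $(Z/\log Z)'\simeq1$. Thus $\log Z-\log\log Z=\log t+O(1)$. This implies $\log Z\simeq\log t$, and hence
\[
\log Z=\log t+\log\log t+O(1).
\]
Now \eqref{normA} proves (iii).\qed

{\small
\begin{thebibliography}{99}
\bibitem{BCMR} H.~Brezis, T.~Cazenave, Y.~Martel and A.~Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.

\bibitem{BV} H.~Brezis and J.~L.~V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

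\bibitem{DGLV} J.~W.~Dold, V.~A.~Galaktionov, A.~A.~Lacey and J.~L.~V\'azquez, Rate of approach to a singular steady state in quasilinear reaction-diffusion equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 26 (1998), 663--687.

\bibitem{FM} A.~Friedman and B.~McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GK} V.~A.~Galaktionov and J.~R.~King, Stabilization to a singular steady state for the Frank-Kamenetskii equation in a critical dimension, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 135 (2005), 777--787.

\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1972/73), 241--269.

\bibitem{Kap} S.~Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.

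\bibitem{K} K.~Kumagai, Grow-up rates of inhomogeneous semilinear heat equations in the critical dimension, preprint, arXiv:2608.30518.

\bibitem{KO} K.~Kumagai and Y.~Oka, Large-time behavior and grow-up rates of inhomogeneous semilinear heat equations, preprint, arXiv:2608.04440.

\bibitem{PV} I.~Peral and J.~L.~V\'azquez, On the stability or instability of the singular solution of the semilinear heat equation with exponential reaction term, \emph{Arch. Rational Mech. Anal.} 129 (1995), 201--224.

\bibitem{QS} P.~Quittner and Ph.~Souplet, \emph{Superlinear Parabolic Problems}, second edition, Birkh\"auser/Springer, Cham, 2019.

\bibitem{Wang} X.~Wang, On the Cauchy problem for reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} 337 (1993), 549--590.
\end{thebibliography}
}
\end{document}
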